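\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Res}{\operatorname{Res}}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harada's block conjecture at odd primes]
{Harada's block conjecture for symmetric groups at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada conjectured in 1981 that, for a non-empty proper subset $J$
of the irreducible characters in a $p$-block, the character
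$\sum_{\chi\in J}\chi(1)\chi$ cannot vanish on all $p$-singular
elements. For every odd prime $p$, we prove this for all blocks of
symmetric and alternating groups of weight at most three. In each
larger weight, we prove it for a set of $p$-cores of density one.
The case of an arbitrary core in weight at least four remains open.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-blocks of a finite group $G$ can be recognized from zeros of
sums of characters. By a theorem of Osima \cite{Os}, a subset $J$ of
$\Irr(G)$ is a union of $p$-blocks precisely when
$\sum_{\chi\in J}\chi(x)\chi(y)=0$ for all $p$-regular $x$ and all
$p$-singular $y$. Harada \cite{Ha81} proposed that it is enough to
test $x=1$. Write $\rho_J:=\sum_{\chi\in J}\chi(1)\chi$.

\begin{conj}[Harada]
Let $B$ be a $p$-block of a finite group and $J\subseteq\Irr(B)$. If
$\rho_J$ vanishes on all $p$-singular elements, then $J=\emptyset$
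or $J=\Irr(B)$.
\end{conj}

Harada proved this for blocks with cyclic defect groups, and Kiyota
and Okuyama \cite{KO} proved it for $p$-solvable groups. Further
discussion can be found in \cite{Ik} and in \cite{Ha18}, where it
appears as Conjecture~I.

We consider the conjecture for the symmetric groups $\SSS_n$ and the
alternating groups $\AAA_n$. A $p$-block of $\SSS_n$ is determined
by a $p$-core $\kappa$ and a weight $w$, with $n=|\kappa|+pw$. The
weight of a block of $\AAA_n$ is that of any block of $\SSS_n$
covering it. For odd $p$, Harada's theorem on cyclic defect groups
applies when $w\leq1$, and we know of no earlier result that covers
all blocks of some larger weight.

\begin{thml}\label{main:A}
Let $p$ be an odd prime. Then Harada's conjecture holds for every
$p$-block of $\SSS_n$ or $\AAA_n$ of weight at most $3$.
\end{thml}

\begin{rem}
For odd $p$, this includes every block of these groups whose defect
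groups are abelian of rank at most $3$. It also shows that the
conjecture holds for all $p$-blocks of $\SSS_n$ and $\AAA_n$ when
$p>n/4$.
\end{rem}

Our second result puts no bound on the weight. Recall that the
number of $p$-cores of size at most $M$ is asymptotic to a positive
constant times $M^{(p-1)/2}$.

\begin{thml}\label{main:B}
Fix an odd prime $p$ and an integer $w\geq1$. For all but
$O(M^{(p-2)/2})$ of the $p$-cores $\kappa$ of size at most $M$,
Harada's conjecture holds for the block of weight $w$ and core
$\kappa$, and for the block of the alternating group that it covers.
\end{thml}

These theorems do not settle the conjecture for all symmetric
groups: for $w\geq4$ we are unable to deal with the exceptional
cores in Theorem~\ref{main:B}.

We evaluate $\rho_J$ on permutations having a cycle of length
divisible by $p$. The Murnaghan--Nakayama formula turns its
vanishing into a family of equations, each saying that a sum of some
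of the residues of an explicit rational function is zero. For a
generic core, every such equation has only the two obvious
solutions, and this gives Theorem~\ref{main:B}. For a particular
core there can be other solutions. To prove Theorem~\ref{main:A} we
combine the equations $p$-adically. This shows that certain averages
of the indicator function of $J$ have very small denominators.
Unless $J$ is empty or the whole block, it must then treat all
runners of the abacus alike, and this is ruled out by the cycles of
length $pw$.

The equations are derived in Section~\ref{sec:residues}.
Sections~\ref{sec:two} and~\ref{sec:three} prove
Theorem~\ref{main:A} for symmetric groups, and
Section~\ref{sec:alt} treats alternating groups.
Theorem~\ref{main:B} is proved in Section~\ref{sec:generic}.

\section{Rim hooks and residues}\label{sec:residues}

Throughout, $p$ is an odd prime and $B$ is the block of $\SSS_n$
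with core $\kappa$ and weight $w\geq1$. (A block of weight $0$ has
only one character, and so does each block of $\AAA_n$ that it
covers.) We write $\chi^\la$ for the character labeled by $\la$ and
$f^\la$ for its degree, and we identify $B$ with its set of
partitions. Congruences are taken in the ring $\Zp$ of rational
numbers with denominator prime to $p$. Our reference for partitions
and the abacus is \cite[Chapter 2]{JK}.

Call a rational-valued function $\theta$ on the partitions of $n$
\emph{admissible} if
\[
\sum_{\la\vdash n}\theta(\la)f^\la\chi^\la
\]
vanishes on all $p$-singular elements. The constant function $1$
gives the regular character, so $1-\theta$ is admissible whenever
$\theta$ is. To prove the conjecture for $B$, it suffices to show
that an admissible function with values in $\{0,1\}$ on $B$ is
constant on $B$.

Fix a multiple $N$ of $p$ with $N\geq n+pw$. The $\beta$-set of a
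partition $\la$ of size at most $n$ is
$\{\la_i+N-i\mid1\leq i\leq N\}$, and it contains $0,\dots,pw-1$.
Linear relations like those in the next lemma are familiar from the
study of blocks of $\SSS_n$, see for instance \cite{KOR}. The
rational function goes back to Frobenius.

\begin{lem}\label{residue}
Let $1\leq k\leq w$ and $m=kp$. Let $\nu$ be a partition with core
$\kappa$ and weight $w-k$, let $X$ be its $\beta$-set, and put
\[
R(z):=\frac{\prod_{b\in X}(z-b)}
{z(z-1)\cdots(z-m+1)\prod_{b\in X}(z-m-b)}.
\]
The poles of $R$ are simple and correspond bijectively to the
partitions $\la$ obtained by adding a rim hook of length $m$ to
$\nu$. If $z_\la$ is the pole corresponding to $\la$, then
\[
\sum_\la\theta(\la)\Res_{z=z_\la}R(z)=0
\]
for every admissible $\theta$.
\end{lem}

\begin{proof}
The denominator has distinct roots, and $0,\dots,m-1\in X$. So the
poles are the numbers $a+m$ with $a\in X$ and $a+m\notin X$.
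Replacing $a$ by $z_\la:=a+m$ gives the $\beta$-set of a partition
$\la$ as in the statement, and each such $\la$ arises once. The leg
length $l_\la$ of the added hook is the number of elements of $X$
strictly between $a$ and $a+m$. By the degree formula in terms of
$\beta$-sets,
\[
(-1)^{l_\la}\frac{f^\la}{n!}
=\frac{f^\nu}{(n-m)!}\cdot\frac{a!}{(a+m)!}
\prod_{b\in X\setminus\{a\}}\frac{a+m-b}{a-b}
=\frac{f^\nu}{m\,(n-m)!}\Res_{z=z_\la}R(z).
\]

The product of an $m$-cycle with any permutation of the other $n-m$
points is $p$-singular. By the Murnaghan--Nakayama formula, the
values of $\sum_\la\theta(\la)f^\la\chi^\la$ on these products form
a class function of $\SSS_{n-m}$ in which $\chi^\nu$ has coefficient
$\sum_\la(-1)^{l_\la}\theta(\la)f^\la$. This class function is zero,
and the lemma follows.
\end{proof}

From now on $q,r,s$ denote runners, that is, elements of
$\{0,\dots,p-1\}$. Let $x_r$ be the least non-negative integer
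congruent to $r$ modulo $p$ that is not in the $\beta$-set of
$\kappa$. We identify a partition $\nu$ having core $\kappa$ with
its $p$-quotient $(\nu^{(0)},\dots,\nu^{(p-1)})$, and refer to the
nodes of $\nu^{(r)}$ as nodes \emph{on runner $r$}. Adding a node of
content $c$ on runner $r$ moves a bead from $x_r+p(c-1)$ to
$x_r+pc$. We denote the resulting partition by $\nu+(r,c)$.

For a partition $\alpha$, put
\begin{equation}\label{G}
G_\alpha(z):=\frac{\prod_{c\text{ removable}}(z-pc)}
{\prod_{c\text{ addable}}(z-pc)}
=\frac1z\prod_{d}\frac{(z-pd)^2}{(z-pd)^2-p^2}
=\sum_{c\text{ addable}}\frac{\pi_\alpha(c)}{z-pc}.
\end{equation}
Here $c$ runs over the contents of the removable or addable nodes of
$\alpha$, and $d$ runs over the contents of all its nodes, with
multiplicity. The second equality follows by adding one node at a
time, and the third defines the numbers $\pi_\alpha(c)$. They are
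positive, because addable and removable contents interlace, and
their sum is $1$. They are the transition probabilities of Kerov
\cite{Ke}. We will need the values
\begin{gather*}
\pi_\emptyset(0)=1,\qquad \pi_{(1)}(\pm1)=\tfrac12,\\
\pi_{(2)}(2)=\pi_{(1^2)}(-2)=\tfrac13,\qquad
\pi_{(2)}(-1)=\pi_{(1^2)}(1)=\tfrac23.
\end{gather*}

Let $\nu$ have weight $w-1$. We call the set of all partitions
$\nu+(r,c)$ the \emph{line} above $\nu$. In Lemma~\ref{residue} with
$k=1$ we have $R(z)=\prod_rG_{\nu^{(r)}}(z-x_r)$. Hence every
admissible $\theta$ satisfies
\begin{equation}\label{line}
\sum_{r,c}\theta\bigl(\nu+(r,c)\bigr)\,\pi_{\nu^{(r)}}(c)\,
U_\nu(r,c)=0,
\end{equation}
where
\[
U_\nu(r,c):=-\prod_{s\neq r}G_{\nu^{(s)}}(x_r-x_s+pc).
\]

The numbers $U_\nu(r,c)$ depend very little on $\nu$ and $c$ in the
$p$-adic sense. Set
\[
Q_r(z):=\prod_{s\neq r}(z-x_s),\qquad u_r:=-\frac1{Q_r(x_r)},\qquad
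h_r:=\frac1p\sum_{s\neq r}\frac1{x_r-x_s}.
\]
Also set $g_{rs}:=(x_r-x_s)^{-2}$ for $r\neq s$, and $g_{rr}:=0$.

\begin{lem}\label{padic}
The following hold.
\begin{enumerate}
\item $u_r\equiv1\pmod p$, and $\sum_ru_r^k\equiv(1-k)p\pmod{p^2}$
for $k\geq1$.
\item $h_r\in\Zp$, and for every integer $c$ we have
$-1/Q_r(x_r+pc)\equiv u_r\pmod{p^2}$. Moreover
$U_\nu(r,c)\equiv u_r\pmod{p^2}$.
\item If $p\geq5$, then
\[
U_\nu(r,c)\equiv u_r+p^2\Bigl(\sum_s|\nu^{(s)}|\,g_{rs}-ch_r\Bigr)
\pmod{p^3}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $r$, the differences $x_r-x_s$ with $s\neq r$ represent
all non-zero residues modulo $p$. So $u_r\equiv1\pmod p$ by Wilson's
theorem. The residues of $1/\prod_r(z-x_r)$ add up to zero, whence
$\sum_ru_r=0$. Since $u_r^k\equiv1+k(u_r-1)\pmod{p^2}$, we get (1).

Let $e_1$ and $e_2$ be the first two elementary symmetric functions
of the numbers $(x_r-x_s)^{-1}$, $s\neq r$. Modulo $p$ these numbers
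are the roots of $z^{p-1}-1$. Thus $e_1=ph_r\equiv0\pmod p$, and
also $e_2\equiv0\pmod p$ if $p\geq5$. Now
\[
Q_r(x_r+pc)\equiv Q_r(x_r)\,(1+p^2ch_r+p^2c^2e_2)\pmod{p^3}.
\]
By \eqref{G}, $U_\nu(r,c)$ is obtained from $-1/Q_r(x_r+pc)$ by
multiplying, for each node of $\nu$ on a runner $s\neq r$, by a
factor congruent to $1+p^2g_{rs}$ modulo $p^3$. This gives (2) and
(3).
\end{proof}

The other equation that we use comes from the cycles of length $pw$.
Let $\la(r,j)\in B$ be the partition whose quotient is the hook
$(j+1,1^{w-1-j})$ on runner $r$, and put
\[
\gamma_r:=\sum_{j=0}^{w-1}(-1)^{w-1-j}\binom{w-1}{j}
\theta\bigl(\la(r,j)\bigr).
\]

\begin{lem}\label{long}
Suppose that $\theta$ is admissible and takes values in $\Zp$ on
$B$. Then
\[
\sum_r\gamma_ru_r^w\equiv0\pmod{p^2}.
\]
In particular, if $2\leq w\leq p$, the numbers $\gamma_r$ cannot all
be equal to the same unit of $\Zp$.
\end{lem}

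\begin{proof}
Apply Lemma~\ref{residue} with $k=w$ and $\nu=\kappa$. Then
\[
R(z)=\prod_{i=0}^{w-1}\prod_r\frac1{z-ip-x_r}.
\]
The pole $x_r+jp$ corresponds to $\la(r,j)$, and the residue there
is
\[
\frac{(-1)^{w-1-j}}{p^{w-1}(w-1)!}\binom{w-1}{j}
\prod_{i=0}^{w-1}\frac1{Q_r(x_r+(j-i)p)}.
\]
The last product is congruent to $(-u_r)^w$ modulo $p^2$, by
Lemma~\ref{padic}(2). This proves the first assertion. The second
follows from Lemma~\ref{padic}(1).
\end{proof}

\section{Blocks of weight one and two}\label{sec:two}

If $w=1$, then $B$ has $p$ elements. For an admissible $\theta$ with
values in $\{0,1\}$ on $B$, Lemma~\ref{long} shows that $\theta$
equals $1$ on a number of them that is divisible by $p$. So $\theta$
is constant on $B$. This is a case of Harada's theorem.

In the rest of this section $w=2$. For $r\neq s$, let
$\langle r,s\rangle$ be the partition with one node on each of the
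runners $r$ and $s$. Let $\langle r\rangle^+$ and
$\langle r\rangle^-$ be the partitions whose quotient is $(2)$,
respectively $(1^2)$, on runner $r$. Define a symmetric function by
\[
\Theta(r,s):=\theta(\langle r,s\rangle)\quad(r\neq s),\qquad
\Theta(r,r):=\tfrac12\bigl(\theta(\langle r\rangle^+)
+\theta(\langle r\rangle^-)\bigr).
\]
We allow the value $1/2$ in the next lemma because it will occur for
alternating groups.

\begin{lem}\label{half}
Let $\theta$ be admissible. Assume that
$\theta(\langle r,s\rangle)\in\{0,\frac12,1\}$ for all $r\neq s$ and
$\theta(\langle r\rangle^\pm)\in\{0,1\}$ for all $r$. If $\theta$ is
neither identically $0$ nor identically $1$ on $B$, then
\[
\sum_s\Theta(r,s)=\frac p2\qquad\text{for every }r.
\]
\end{lem}

\begin{proof}
Write $\sum_s\Theta(r,s)=p\,t_r$. Apply \eqref{line} to the
partition with a single node, on runner $r$. By
Lemma~\ref{padic}(2),
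\begin{equation}\label{two}
\sum_s\Theta(r,s)u_s\equiv0\pmod{p^2}.
\end{equation}
Hence $p\,t_r\equiv0\pmod p$. As $2p\,t_r$ is an integer between $0$
and $2p$, we have $t_r\in\{0,\frac12,1\}$.

Now add up \eqref{two} over all $r$. By the symmetry of $\Theta$ we
obtain $\sum_sp\,t_su_s\equiv0\pmod{p^2}$, and so
$\sum_st_s\equiv0\pmod p$. Therefore $\sum_st_s\in\{0,p/2,p\}$. The
values $0$ and $p$ are excluded by hypothesis, so the average of the
$t_s$ is $1/2$. We cannot have both $t_r=0$ and $t_s=1$, for
$\Theta(r,s)$ would then equal both $0$ and $1$. It follows that
every $t_r$ is $1/2$.
\end{proof}

\begin{pro}\label{w2}
If $w=2$, then every admissible function with values in $\{0,1\}$ on
$B$ is constant on $B$.
\end{pro}

\begin{proof}
Suppose that $\theta$ is a counterexample. Since $p/2$ is not an
integer, Lemma~\ref{half} implies that $\Theta(r,r)=1/2$ for all
$r$. Thus
\[
\gamma_r=\theta(\langle r\rangle^+)-\theta(\langle r\rangle^-)=\pm1.
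\]
By Lemma~\ref{long}, $\sum_r\gamma_r$ is divisible by $p$. It is
also odd and at most $p$ in absolute value. So all the $\gamma_r$
are equal, which contradicts the last assertion of Lemma~\ref{long}.
\end{proof}

\section{Blocks of weight three}\label{sec:three}

Here $w=3$, and $\theta$ is an admissible function with values in
$\{0,1\}$ on $B$. The symbols $\langle r,s\rangle$ and
$\langle r\rangle^\pm$ still denote the partitions of weight $2$, so
they now index the lines. The values of $\theta$ on $B$ are written
as follows:
\begin{itemize}
\item $\theta(r,s,q)$, when there is one node on each of three
distinct runners $r,s,q$;
\item $\theta^+(r;s)$ and $\theta^-(r;s)$, when the quotient is
$(2)$, respectively $(1^2)$, on runner $r$ and $(1)$ on a runner
$s\neq r$;
\item $a_r$, $b_r$ and $a'_r$, when the quotient is $(3)$, $(2,1)$
and $(1^3)$, respectively, on runner $r$.
\end{itemize}
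In this notation, $\gamma_r=a_r-2b_r+a'_r$. We first dispose of the
prime $3$.

\begin{lem}\label{p3}
If $p=3$, then $\theta$ is constant on $B$.
\end{lem}

\begin{proof}
Multiply \eqref{line} for $\nu=\langle r\rangle^+$ by $3$ and reduce
modulo $3$. This gives $a_r+2b_r\equiv0\pmod3$, so $a_r=b_r$. In the
same way $a'_r=b_r$.

If $b_r=0$, then \eqref{line} for $\nu=\langle r\rangle^\pm$ gives
$\sum_{s\neq r}\theta^\pm(r;s)\equiv0\pmod3$. There are only two
terms, so both are $0$. If $b_r=1$, we apply the same argument to
$1-\theta$. In either case $\theta^\pm(r;s)=b_r$ for all $s\neq r$.

Finally, \eqref{line} for $\nu=\langle r,s\rangle$ gives
$b_r+b_s+\theta(0,1,2)\equiv0\pmod3$. So these three values are
equal for all $r\neq s$.
\end{proof}

From now on $p\geq5$. Let $\Theta$ be the symmetric function of
three runners given, for distinct $r,s,q$, by
\begin{gather*}
\Theta(r,s,q):=\theta(r,s,q),\qquad
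\Theta(r,r,s):=\tfrac12\bigl(\theta^+(r;s)+\theta^-(r;s)\bigr),\\
\Theta(r,r,r):=\tfrac16(a_r+4b_r+a'_r).
\end{gather*}
The \emph{density} of the line above $\nu$ is
\[
\frac1p\sum_{r,c}\theta\bigl(\nu+(r,c)\bigr)\pi_{\nu^{(r)}}(c).
\]
It lies between $0$ and $1$. It is $0$ only if $\theta$ is $0$ on
the whole line, and $1$ only if $\theta$ is $1$ on the whole line.
Let $t(r,s)$ and $t^\pm(r)$ be the densities of the lines above
$\langle r,s\rangle$ and $\langle r\rangle^\pm$. Thus
\begin{equation}\label{tpm}
\begin{aligned}
p\,t^+(r)&=\tfrac13(a_r+2b_r)+\sum_{s\neq r}\theta^+(r;s),\\
p\,t^-(r)&=\tfrac13(a'_r+2b_r)+\sum_{s\neq r}\theta^-(r;s).
\end{aligned}
\end{equation}
Put
\[
t(r,r):=\tfrac12\bigl(t^+(r)+t^-(r)\bigr),\qquad
t(r):=\frac1p\sum_st(r,s).
\]
Then $\sum_q\Theta(r,s,q)=p\,t(r,s)$ for all $r$ and $s$, equal or
not.

\begin{lem}\label{marginals}
The following hold.
\begin{enumerate}
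\item $t(r,s)\in\frac12\ZZ$ for $r\neq s$, and
$t^\pm(r)\in\frac13\ZZ$.
\item $t(r)\in\frac16\ZZ$, and $6t(r)\equiv\gamma_r\pmod3$.
\item $\sum_rt(r)\equiv0\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
Reducing \eqref{line} modulo $p$ shows that the density of every
line lies in $\Zp$. Since $2p\,t(r,s)$ for $r\neq s$ and
$3p\,t^\pm(r)$ are integers, (1) follows.

Next reduce \eqref{line} modulo $p^2$. When $r=s$, take the average
of the equations for $\langle r\rangle^+$ and $\langle r\rangle^-$.
We get $\sum_q\Theta(r,s,q)u_q\equiv0\pmod{p^2}$ for all $r,s$.
Summing over $s$ gives
\[
\sum_qp\,t(r,q)u_q\equiv0\pmod{p^2}.
\]
So $\sum_qt(r,q)\equiv0\pmod p$, that is, $t(r)\in\Zp$. By (1),
$6p\,t(r)$ is an integer, and hence so is $6t(r)$. Furthermore, (1)
and \eqref{tpm} give
\[
6p^2t(r)=3p\,t^+(r)+3p\,t^-(r)+3p\sum_{s\neq r}2t(r,s)
\equiv a_r+4b_r+a'_r\pmod3.
\]
As $p^2\equiv1\pmod3$, this proves (2).

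For (3), add up the equations \eqref{line} for
$\nu=\langle r,s\rangle$, over all ordered pairs $r\neq s$, together
with one half of each of the equations for
$\nu=\langle r\rangle^\pm$. By Lemma~\ref{padic}(3), the result is
\begin{equation}\label{cube}
\sum_{r,s,q}\Theta(r,s,q)\bigl(u_q+p^2(g_{qr}+g_{qs})\bigr)
-p^2\sum_qh_qC_q\equiv0\pmod{p^3},
\end{equation}
where $C_q$ is the weighted sum of the terms
$c\,\theta(\nu+(q,c))\pi_{\nu^{(q)}}(c)$. A partition $\nu$ with no
node on runner $q$ contributes $0$ to $C_q$. For $s\neq q$, the two
ordered pairs giving $\langle q,s\rangle$ together contribute
$\theta^+(q;s)-\theta^-(q;s)$. The partitions $\langle q\rangle^+$
and $\langle q\rangle^-$ contribute $(a_q-b_q)/3$ and
$(b_q-a'_q)/3$. Comparing with \eqref{tpm}, we find that
\[
C_q=p\bigl(t^+(q)-t^-(q)\bigr)\equiv0\pmod p.
\]
We also have
\[
\sum_{r,s,q}\Theta(r,s,q)(g_{qr}+g_{qs})
=2p\sum_{q,r}g_{qr}\,t(q,r)\equiv0\pmod p.
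\]
So \eqref{cube} reduces to $\sum_qp^2t(q)u_q\equiv0\pmod{p^3}$, and
(3) follows.
\end{proof}

By the lines \emph{through} $r$ we mean those above
$\langle r\rangle^+$, $\langle r\rangle^-$ and the
$\langle r,s\rangle$ with $s\neq r$. Any two of them have a
partition in common. Consequently, $0$ and $1$ do not both occur
among their densities. Replacing $\theta$ by $1-\theta$ changes each
density $t$ into $1-t$, and $\gamma_r$ into $-\gamma_r$.

\begin{lem}\label{types}
If no line through $r$ has density $1$, then either $t(r)=0$, or
$t(r)=1/3$ and $\gamma_r=2$. If no line through $r$ has density $0$,
then either $t(r)=1$, or $t(r)=2/3$ and $\gamma_r=-2$.
\end{lem}

\begin{proof}
It is enough to prove the first statement. By
Lemma~\ref{marginals}(1), we have $t(r,s)\in\{0,\frac12\}$ for
$s\neq r$, and $t^\pm(r)\leq\frac23$. Hence
$p\,t(r)\leq(p-1)/2+2/3$. Since $6t(r)$ is an integer,
$t(r)\leq1/2$.

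If $a_r=b_r$, then $p\,t^+(r)$ is an integer by \eqref{tpm}. So
$t^+(r)$ is an integer, and it must be $0$. In particular,
$a_r=b_r=0$ in this case. The same holds for $a'_r$ and $t^-(r)$.
Therefore
\[
(a_r,b_r,a'_r)\in\{(0,0,0),\ (1,0,0),\ (0,0,1),\ (0,1,0),\ (1,0,1)\},
\]
and the corresponding values of $\gamma_r$ are $0,1,1,-2,2$. We use
the congruence $6t(r)\equiv\gamma_r\pmod3$ in each case.

In the first case $t^\pm(r)=0$, so $p\,t(r)\leq(p-1)/2$ and
$t(r)<1/2$. The congruence forces $t(r)=0$. In the last case it
forces $t(r)=1/3$. In the other three cases it forces $t(r)=1/6$,
and we show that this is impossible.

Let $v$ be the number of runners $s\neq r$ with $t(r,s)=1/2$, so
that
\[
v/2+t(r,r)=p/6.
\]
As $(a_r,b_r,a'_r)\neq(0,0,0)$, we have $t(r,r)>0$, and thus
$v\leq(p-1)/3$.

Suppose that $v=0$. Then $\theta^\pm(r;s)=0$ for all $s\neq r$, and
\eqref{tpm} gives $t(r,r)\leq1/p$. This is less than $p/6$, a
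contradiction.

Suppose instead that $t(r,s)=1/2$ for some $s\neq r$. We have
$\Theta(r,s,q)=0$ whenever $q\neq r$ and $t(r,q)=0$. Hence
\[
\frac p2=\sum_q\Theta(r,s,q)\leq v+1\leq\frac{p+2}3,
\]
which is false for $p\geq5$.
\end{proof}

\begin{pro}\label{w3}
If $w=3$, then every admissible function with values in $\{0,1\}$ on
$B$ is constant on $B$.
\end{pro}

\begin{proof}
By Lemma~\ref{p3}, we may assume that $p\geq5$. One of the two
hypotheses of Lemma~\ref{types} holds for each $r$, so
$3t(r)\in\{0,1,2,3\}$. The integer $\Sigma:=\sum_r3t(r)$ is
divisible by $p$, by Lemma~\ref{marginals}(3).

Suppose that $t(r)=0$ for some $r$. Then $\theta$ vanishes on each
partition in $B$ having a node on runner $r$. Every line contains
such a partition, so no line has density $1$. By Lemma~\ref{types},
$3t(s)\leq1$ for all $s$, and therefore $\Sigma\leq p-1$. It follows
that $\Sigma=0$, which means that $\theta$ is identically $0$ on
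$B$. Similarly, if $t(r)=1$ for some $r$, then $\theta$ is
identically $1$ on $B$.

In the remaining case $3t(r)\in\{1,2\}$ for every $r$. Then $\Sigma$
is $p$ or $2p$, so all the $t(r)$ are equal. By Lemma~\ref{types},
either $\gamma_r=2$ for all $r$ or $\gamma_r=-2$ for all $r$. This
contradicts Lemma~\ref{long}.
\end{proof}

\section{Alternating groups}\label{sec:alt}

Let $b$ be a $p$-block of $\AAA_n$ covered by $B$, and let
$J\subseteq\Irr(b)$ be such that $\rho_J$ vanishes on all
$p$-singular elements. We use the description of $\Irr(\AAA_n)$ in
\cite[Theorems 2.5.7 and 2.5.13]{JK}, and write $\la'$ for the
conjugate of $\la$.

For $\la\vdash n$, let $\theta(\la)$ be the proportion of the
irreducible constituents of $(\chi^\la)_{\AAA_n}$ that lie in $J$.
Then $\theta(\la)=\theta(\la')\in\{0,\frac12,1\}$, and the value
$1/2$ can occur only if $\la=\la'$. The character of $\SSS_n$
induced from $\rho_J$ is $\sum_\la\theta(\la)f^\la\chi^\la$, so
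$\theta$ is admissible.

Each character of $b$ lies under a character of $B$, by
\cite[Theorem 9.4]{Nav}. Hence $J=\emptyset$ if $\theta$ is
identically $0$ on $B$, and $J=\Irr(b)$ if $\theta$ is identically
$1$ on $B$. We call $r_0:=(p-1)/2$ the \emph{central} runner.

\begin{lem}\label{split}
If $\la\in B$ and $\theta(\la)=1/2$, then $\kappa=\kappa'$, the
weight $w$ is even, and $\la$ has no node on the central runner.
\end{lem}

\begin{proof}
We know that $\la=\la'$, and so $\kappa=\kappa'$. The permutations
whose cycle lengths are the diagonal hook lengths of $\la$ form two
classes of $\AAA_n$. Each of the two constituents of
$(\chi^\la)_{\AAA_n}$ takes different values on these classes, while
every other irreducible character takes the same value on both.
Exactly one constituent lies in $J$, so $\rho_J$ does not vanish on
both classes. Therefore no diagonal hook length of $\la$ is
divisible by $p$.

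The diagonal hook lengths are the numbers $2i+1$ such that $i\geq0$
and $N+i$ is in the $\beta$-set of $\la$. So there is no bead on the
central runner in a position $\geq N$. Since $\la=\la'$, position
$N+i$ is occupied if and only if position $N-1-i$ is empty. Thus
every position below $N$ on the central runner is occupied, and
$\la^{(r_0)}=\emptyset$. Finally, $\la^{(p-1-r)}$ is the conjugate
of $\la^{(r)}$ for each $r$, so $w$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
For symmetric groups, the theorem follows from the case $w=1$
treated at the start of Section~\ref{sec:two} and from
Propositions~\ref{w2} and~\ref{w3}. For alternating groups, the same
results apply to the function $\theta$ above if it takes values in
$\{0,1\}$ on $B$. By Lemma~\ref{split}, we may therefore assume that
$w=2$ and $\kappa=\kappa'$.

The conjugate of $\langle r\rangle^+$ is $\langle p-1-r\rangle^-$.
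So none of the partitions $\langle r\rangle^\pm$ is self-conjugate,
and Lemma~\ref{half} applies. Moreover
$\theta(\langle r_0\rangle^+)=\theta(\langle r_0\rangle^-)$, and
$\theta(\langle r_0,s\rangle)\in\{0,1\}$ for $s\neq r_0$ by
Lemma~\ref{split}. Hence $\sum_s\Theta(r_0,s)$ is an integer, and it
cannot be $p/2$. We conclude that $\theta$ is identically $0$ or
identically $1$ on $B$.
\end{proof}

\section{Blocks of arbitrary weight}\label{sec:generic}

We now fix $p$ and $w$ and let the core vary. Regard
$x_0,\dots,x_{p-1}$ as indeterminates. Let
$\nu=(\nu^{(0)},\dots,\nu^{(p-1)})$ be a tuple of partitions of
total size $w-1$, and let $T$ be a set of addable nodes $(r,c)$ of
$\nu$. Define the rational function
\[
F_{\nu,T}:=\sum_{(r,c)\in T}\pi_{\nu^{(r)}}(c)
\prod_{s\neq r}G_{\nu^{(s)}}(x_r-x_s+pc).
\]
It depends only on the differences $x_r-x_s$.

\begin{lem}\label{nonzero}
If $T$ is non-empty and does not contain all addable nodes of $\nu$,
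then $F_{\nu,T}\neq0$.
\end{lem}

\begin{proof}
Every runner has an addable node. So there are addable nodes
$(r,c)\in T$ and $(s,c')\notin T$ with $r\neq s$. Put $j:=c-c'$ and
$\eta:=x_r-x_s+pj$. By \eqref{G}, $F_{\nu,T}$ has at most a simple
pole along $\eta=0$, and the restriction of $\eta F_{\nu,T}$ to this
hyperplane is
\[
\sum_d\bigl(\mathbf 1_T(r,d)-\mathbf 1_T(s,d-j)\bigr)\,
\pi_{\nu^{(r)}}(d)\,\pi_{\nu^{(s)}}(d-j)
\prod_{q\neq r,s}G_{\nu^{(q)}}(x_r-x_q+pd).
\]
Here $\mathbf 1_T$ is the indicator function of $T$, and $d$ runs
over the integers for which $(r,d)$ and $(s,d-j)$ are both addable.

The term with $d=c$ is non-zero. Let $d_0$ be the largest $d$ giving
a non-zero term. Since $p\geq3$, we can choose a runner $q\neq r,s$.
Let $e$ be the least addable content of $\nu^{(q)}$. As a function
of $x_q$, the term with $d=d_0$ has a pole at $x_r+p(d_0-e)$, and no
term with smaller $d$ does. So the sum is not zero.
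\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
Write $x_r=N+r+py_r$. By \cite{GKS}, the map
$\kappa\mapsto(y_0,\dots,y_{p-1})$ is a bijection from the $p$-cores
onto the integer vectors with sum $0$, and
\[
|\kappa|=\frac p2\sum_ry_r^2+\sum_rr\,y_r.
\]
The differences $x_r-x_0$, for $1\leq r\leq p-1$, are obtained from
$y_1,\dots,y_{p-1}$ by an invertible affine transformation that does
not depend on $N$.

There are finitely many pairs $(\nu,T)$ as in Lemma~\ref{nonzero}.
Let $\Phi$ be the product of $y_{r_0}$ and the numerators of the
corresponding functions $F_{\nu,T}$. This is a non-zero polynomial
in $y_1,\dots,y_{p-1}$ depending only on $p$ and $w$. If
$|\kappa|\leq M$, then each $y_r$ is $O(M^{1/2})$. So $\Phi$
vanishes for only $O(M^{(p-2)/2})$ such cores.

Let $\kappa$ be a core for which $\Phi\neq0$, and let $\theta$ be
admissible with values in $\{0,1\}$ on $B$. For a partition $\nu$ of
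weight $w-1$, let $T$ consist of the nodes $(r,c)$ with
$\theta(\nu+(r,c))=1$. Equation \eqref{line} says that $F_{\nu,T}$
vanishes at the point given by $\kappa$. Hence $T$ is empty or
contains all addable nodes. In other words, $\theta$ is constant on
every line.

Any partition in $B$ can be carried to the one with quotient
$((w),\emptyset,\dots,\emptyset)$ by repeatedly removing a node that
is not in the first row on runner $0$ and adding a node to that row.
Each step stays within a line. So $\theta$ is constant on $B$, and
the conjecture holds for $B$.

Finally, a self-conjugate core has $y_{r_0}=0$, so
$\kappa\neq\kappa'$. By Lemma~\ref{split}, the function attached in
Section~\ref{sec:alt} to a set of characters of $\AAA_n$ takes
values in $\{0,1\}$ on $B$. The conjecture for the block covered by
$B$ follows.
\end{proof}

\begin{rem}
For special cores, a single equation \eqref{line} really can have a
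non-constant solution with values in $\{0,1\}$. Let $w=2$ and
$\kappa=\kappa'$, and let $\nu$ have its node on the central runner.
The corresponding function $R(z)$ is then an odd function of
$z-x_{r_0}$, and it has no pole at $x_{r_0}$. Its residues come in
equal pairs and have sum zero, so choosing one pole from each pair
gives a vanishing subsum. This is why the proof of
Theorem~\ref{main:A} has to use many lines together.
\end{rem}

Theorems~\ref{main:A} and~\ref{main:B} leave the following question
open. In weight four the densities of lines can have denominators
$4$, $6$ and $8$, and we have no analogue of Lemma~\ref{types}.

\begin{que}
Let $p$ be odd and $w\geq4$. Does Harada's conjecture hold for the
blocks of weight $w$ whose cores lie on the hypersurface $\Phi=0$?
\end{que}

\begin{thebibliography}{KOR}

\bibitem[GKS]{GKS} F. Garvan, D. Kim and D. Stanton, Cranks and
$t$-cores, \emph{Invent. Math.} \textbf{101} (1990), 1--17.

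\bibitem[H1]{Ha81} K. Harada, A conjecture and a theorem on blocks
of modular representation, \emph{J. Algebra} \textbf{70} (1981),
350--355.

\bibitem[H2]{Ha18} K. Harada, Revisiting character theory of finite
groups, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{13}
(2018), 383--395.

\bibitem[I]{Ik} K. Ikeda, Basic sets and degree equations for blocks
of finite groups, \emph{RIMS K\^oky\^uroku} \textbf{877} (1994).

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The Representation
Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem[K]{Ke} S. V. Kerov, Transition probabilities for continual
Young diagrams and the Markov moment problem, \emph{Funct. Anal.
Appl.} \textbf{27} (1993), 104--117.

\bibitem[KO]{KO} M. Kiyota and T. Okuyama, A note on a conjecture of
K. Harada, \emph{Proc. Japan Acad. Ser. A Math. Sci.} \textbf{57}
(1981), 128--129.

\bibitem[KOR]{KOR} B. K\"ulshammer, J. B. Olsson and G. R. Robinson,
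Generalized blocks for symmetric groups, \emph{Invent. Math.}
\textbf{151} (2003), 513--552.

\bibitem[N]{Nav} G. Navarro, \emph{Characters and Blocks of Finite
Groups}, Cambridge University Press, 1998.

\bibitem[O]{Os} M. Osima, Notes on blocks of group characters,
\emph{Math. J. Okayama Univ.} \textbf{4} (1955), 175--188.

\end{thebibliography}

\end{document}
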